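\documentclass[12pt,reqno,twoside]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\Dis}{\mathrm{Dis}}
\newcommand{\conv}{\mathord{\downarrow}}

\begin{document}
\title[Intervals of the Generic Degrees]{Nondensity and Finite Intervals of the Generic Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Generic reducibility compares two subsets of $\N$ by asking whether correct information about \emph{most} of the bits of one can be turned into correct information about most of the bits of the other. We show that the generic degrees, uniform or nonuniform, are not dense. In fact every finite lattice, and more generally every countable lattice with a greatest element and no infinite descending chain, is isomorphic to an interval of the generic degrees. As consequences, every sufficiently large Turing degree is a minimal cover in the generic degrees, and the three-quantifier theory of the generic degrees is undecidable.
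\end{abstract}

\section{Introduction}

Jockusch and Schupp \cite{JS} began the recursion theoretic study of algorithms that never give a wrong answer, but may diverge on a negligible set of inputs. This paper concerns the order structure of the degrees that arise from such algorithms. We start with the definitions. A \emph{real} is a subset of $\N$, identified with its characteristic function.

\begin{defn}
A real $D$ is \emph{density-1} if $\lim_n|D\cap[0,n)|/n=1$, and it is \emph{density-0} if its complement is density-1.
\end{defn}

As in \cite{I1}, we measure density on the blocks $P_a=[2^a,2^{a+1})$. Write $\rho_a(D)=|D\cap P_a|/2^a$. Then $D$ is density-1 if and only if $\rho_a(D)\to1$; see \cite{CI}.

\begin{defn}
A \emph{generic description} of a real $A$ is a partial function that has density-1 domain and agrees with $A$ on that domain. A real $Y$ \emph{generically computes} $A$ if some generic description of $A$ is partial recursive in $Y$.
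\end{defn}

\begin{defn}
We write $B\leq_gA$ if a single enumeration operator takes the graph of every generic description of $A$ to the graph of a generic description of $B$. We write $B\leq_{ng}A$ if this can be done by an operator that depends on the description.
\end{defn}

These reducibilities give the \emph{uniform} and \emph{nonuniform generic degrees}. Both are upper semilattices, with join induced by $\oplus$. Every statement that we make about ``the generic degrees'' holds for both.

Let $\R(Y)=\{2^m(2k+1)\mid m\in Y,\ k\in\N\}$. Any generic description of $\R(Y)$ uniformly yields all of $Y$. Hence, under either reducibility, $C$ is reducible to $\R(Y)$ if and only if $Y$ generically computes $C$. In particular $\R$ embeds the Turing degrees in the generic degrees \cite{JS}, and we call the degrees in its image Turing degrees.

Much of what is known about this structure points toward density. Igusa \cite{I1} proved that every nonrecursive real computes a density-1 set with no density-1 r.e.\ subset, and that there are no minimal pairs for relative generic computability. He then showed that the uniform degrees of density-1 sets are densely ordered \cite{I2}. Cholak and Igusa \cite{CI} found nonzero density-1 degrees below many other degrees. Hirschfeldt \cite{H} constructed a minimal pair in the generic degrees, but both of its halves are density-1. We know of no earlier example of a \emph{minimal cover}, that is, of degrees $\mathbf a<\mathbf b$ with nothing strictly between them.

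We show that minimal covers exist, and we determine all of the finite intervals. Here the interval $[\mathbf a,\mathbf b]$ consists of all degrees $\mathbf c$ with $\mathbf a\leq\mathbf c\leq\mathbf b$.

\begin{thm}\label{main}
Let $L$ be a countable lattice with a greatest element and no infinite descending chain. Then $L$ is isomorphic to an interval $[\mathbf a,\mathbf b]$ of the generic degrees in which $\mathbf b$ is a Turing degree. If $L$ is finite, then $\mathbf a$ can be taken to be the degree of a density-1 set.
\end{thm}

A finite interval of an upper semilattice is a lattice, so the finite intervals of the generic degrees are exactly the finite lattices.

The closest earlier results concern other reducibilities. Lerman \cite{Ler} showed that every finite lattice is an initial segment of the Turing degrees. Cooper \cite{Coo} showed that the enumeration degrees are not dense, and Lempp, Slaman, and Soskova \cite{LSS} realized every finite distributive lattice as an interval there. From the work on enumeration degrees we take the idea of a bottom degree that can discard candidates for the top degree but cannot single one out. The new obstacle is the family of density-1 sets found in \cite{I1}. The bottom of our interval must lie above every density-1 set that the top computes.

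The bottom degree will come from the following lemma, which lets a density-1 set carry a $\Sigma^0_3$ amount of negative information about a real. Strings are always finite binary strings.

\begin{lem}\label{bottom}
Let $X$ and $Z$ be reals. Let $S$ be a set of strings that is r.e.\ in $Z''$ and contains no initial segment of $X$. Then there is a density-1 set $A\leq_TZ\oplus X$ with the following properties.
\begin{enumerate}
\item From $Z$ and any generic description of $A$, one can uniformly enumerate a set of strings $W\supseteq S$ containing no initial segment of $X$.
\item Some generic description of $A$ has graph recursive in $Z'''$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $S$ is $\Sigma^0_3$ relative to $Z$, there is a $Z$-recursive relation $Q$ such that $\sigma\in S$ if and only if, for some $j$, $Q(\sigma,j,a)$ holds for infinitely many $a$. Let $R_m=\{2^m(2k+1)\mid k\in\N\}$. If $m$ codes the pair $\langle\sigma,j\rangle$ and $Q(\sigma,j,a)$ holds, give the label $\sigma$ to every element of $R_m\cap P_a$. All other numbers are unlabeled. Let $A$ be the set of numbers that are not labeled by an initial segment of $X$.

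The numbers with a label outside $S$ meet each $R_m$ in a finite set, so they form a density-0 set. Its complement is a density-1 subset of $A$ recursive in $Z'''$. This shows that $A$ is density-1 and proves (2).

Given a generic description $d$ of $A$, let $W$ be the set of labels of numbers $c$ with $d(c)=1$. It contains no initial segment of $X$. Since $\rho_a(R_m)=2^{-m-1}$ for $a>m$, each $\sigma\in S$ labels a subset of $A$ that is not density-0. That subset meets the domain of $d$, so $\sigma\in W$.
\end{proof}

Section \ref{tables} contains the finite combinatorics that we need. Theorem \ref{main} is proved in Section \ref{intervals}, and its consequences are drawn in Section \ref{consequences}.

\section{Lattice Tables}\label{tables}

Fix a lattice $L$ as in Theorem \ref{main}, with greatest element $1$. Since it has no infinite descending chain, it also has a least element $0$.

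\begin{defn}
A \emph{table} is a finite nonempty set $\Theta$ with a symmetric function $\tp\colon\Theta^2\to L$ such that $\tp(\alpha,\beta)=1$ exactly when $\alpha=\beta$, and
\[
\tp(\alpha,\beta)\wedge\tp(\beta,\gamma)\leq\tp(\alpha,\gamma).
\]
We call $\tp(\alpha,\beta)$ the \emph{type} of the pair, and we write $\alpha\equiv_i\beta$ if $i\leq\tp(\alpha,\beta)$. A \emph{homomorphism} of tables is a map that preserves each of the equivalence relations $\equiv_i$.
\end{defn}

Constant maps are homomorphisms. A finite product of tables is a table, where the type of a pair is the meet of the types of its coordinates.

In the usual initial segment constructions, each table is followed by a larger one that supplies interpolants for the old pairs. We need more, namely interpolants for \emph{all} pairs of the larger table. We obtain them from the solution of the $F$-inverse cover problem by Auinger, Bitterlich, and Otto.

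\begin{thm}[{\cite[Theorem 2.4 and its proof]{ABO}}]\label{abo}
Let each letter of a finite alphabet act on a finite set $K$ as a partial injection, and let words in the letters and their formal inverses act by composition. Then there is a finite group $H$, generated by images of the letters, with the following property. For every $g\in H$ there is a word $u_g$ with value $g$ whose action on $K$ extends the action of every word with value $g$.
\end{thm}

Cancelling a letter against its inverse can only enlarge the action of a word, so we may assume that each $u_g$ is reduced. Also $u_1$ extends the action of the empty word, so we may assume that $u_1$ is empty.

\begin{prop}\label{star}
For every table $\Theta$ there is a table $\Theta^*$ such that:
\begin{enumerate}
\item Every point of $\Theta^*$ is in the range of a type-preserving map $\Theta\to\Theta^*$.
\item If $\gamma,\delta\in\Theta$ have type $k$, then the relation $\equiv_k$ on $\Theta^*$ is the equivalence relation generated by the pairs $(h(\gamma),h(\delta))$, where $h$ ranges over the homomorphisms $\Theta\to\Theta^*$.
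\end{enumerate}
\end{prop}

The idea, which goes back to J\'onsson \cite{Jon} and Pudl\'ak \cite{Pud}, is to connect each $k$-equivalent pair by a chain of three new copies of $\Theta$. The new copies then need chains of their own. Theorem \ref{abo} closes up this process in a finite set.

\begin{proof}
Let $L_0$ be the finite set of meets of types of pairs from $\Theta$, and let $o$ be its least element. In this proof $i$ ranges over $L_0$.

A \emph{demand} is a quadruple $q=(\gamma,\delta,\alpha_0,\alpha_1)$ from $\Theta$ with $\tp(\gamma,\delta)\leq\tp(\alpha_0,\alpha_1)$. Its \emph{ring} is the set $\Lambda_q=\{0,1,2,3\}\times\Theta$, consisting of four copies of $\Theta$, together with four \emph{links}:
\[
(0,\alpha_0)\sim(1,\gamma),\quad(1,\delta)\sim(2,\gamma),\quad(2,\delta)\sim(3,\gamma),\quad(3,\delta)\sim(0,\alpha_1).
\]
Let $\equiv_i$ on $\Lambda_q$ be the equivalence relation generated by the links and by $\equiv_i$ within each copy.

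If $\gamma\equiv_i\delta$, then also $\alpha_0\equiv_i\alpha_1$, and the links merge one class from each copy into a single class. If $\gamma\not\equiv_i\delta$, then each link merges two classes, and the only overlap is that the first and last links share a class when $\alpha_0\equiv_i\alpha_1$. Inspecting these two cases gives the following facts.
\begin{enumerate}
\item[(R1)] $(r,\alpha)\equiv_i(r,\alpha')$ if and only if $\alpha\equiv_i\alpha'$.
\item[(R2)] For $r\neq r'$ there are $\eta,\eta'\in\Theta$ and $\ell\in L_0$ such that, for all $i$, $\alpha$, and $\alpha'$,
\[
(r,\alpha)\equiv_i(r',\alpha')\iff\alpha\equiv_i\eta,\ \ \alpha'\equiv_i\eta',\ \text{ and }\ i\leq\ell.
\]
\end{enumerate}
In (R2), for adjacent copies we take the ends of their link and $\ell=1$. For copies $0$ and $2$ we take $(\eta,\eta',\ell)=(\alpha_0,\gamma,\tp(\gamma,\delta))$. For copies $1$ and $3$ we take $(\gamma,\delta,\tp(\alpha_0,\alpha_1))$.

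Let $K$ be the disjoint union, over all $i$, of the sets of $\equiv_i$-classes of $\Theta$ and of all the rings. For each demand $q$ and each $r<4$, let the letter $x_{q,r}$ send the $i$-class of $\alpha\in\Theta$ to the $i$-class of $(r,\alpha)\in\Lambda_q$, and let it be undefined on classes of rings. This is a partial injection by (R1). Words act from left to right. A word that sends a class of $\Theta$ to a class of $\Theta$ must be a product of \emph{blocks} $x_{q,r}x_{q,r'}^{-1}$.

Let $H$ be given by Theorem \ref{abo}. On $H\times\Theta$, put $(g,\alpha)\equiv_i(g',\alpha')$ if some word with value $g^{-1}g'$ sends the $i$-class of $\alpha$ to the $i$-class of $\alpha'$. This is an equivalence relation, and it can be tested using the single reduced word $u=u_{g^{-1}g'}$, whatever $i$ is.

Suppose that the two points are equivalent for some $i$. If $u$ is empty, they are $i$-equivalent exactly when $i\leq\tp(\alpha,\alpha')$. Otherwise $u$ is a product of $p\geq1$ blocks, each with $r\neq r'$. Let $(\eta_1,\eta_1',\ell_1),\dots,(\eta_p,\eta_p',\ell_p)$ be given by (R2) for these blocks. Then the points are $i$-equivalent exactly when
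\[
i\leq\tp(\alpha,\eta_1)\wedge\ell_1\wedge\tp(\eta_1',\eta_2)\wedge\ell_2\wedge\dots\wedge\ell_p\wedge\tp(\eta_p',\alpha').
\]
In both cases there is an element of $L_0$ such that the points are $i$-equivalent exactly for the $i$ below it. Call this element their type.

We obtain a table $\Theta^*$ by taking one $\equiv_o$-class of $H\times\Theta$ and identifying points of type $1$. This class is a union of copies $\{g\}\times\Theta$, and each map $\alpha\mapsto(g,\alpha)$ preserves types because $u_1$ is empty. So (1) holds.

Let $\{g\}\times\Theta$ be one of these copies, and fix $q$ and $r$. All points of a ring are $o$-equivalent, so
\[
(r',\alpha)\longmapsto(g\,x_{q,r}x_{q,r'}^{-1},\,\alpha)
\]
maps $\Lambda_q$ into $\Theta^*$. This map identifies the two ends of each link. Reading a word one block at a time, we conclude that $\equiv_k$ on $\Theta^*$ is generated by the $k$-equivalent pairs that lie within a single copy.

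Now let $\gamma,\delta$ have type $k$, and let $(g,\alpha_0),(g,\alpha_1)$ be such a pair. Use the map above with $q=(\gamma,\delta,\alpha_0,\alpha_1)$ and $r=0$. Copies $1$, $2$, and $3$ of the ring connect the pair by a chain of three homomorphic images of $(\gamma,\delta)$. Conversely, every homomorphic image of $(\gamma,\delta)$ is a $k$-equivalent pair. So (2) holds.
\end{proof}

For a sequence of tables $\Theta_0,\Theta_1,\dots$, write $\Theta_{\leq n}=\Theta_0\times\dots\times\Theta_n$.

\begin{cor}\label{sequence}
There is a sequence of tables $\Theta_0,\Theta_1,\dots$, recursive in any presentation of $(L,\wedge,\vee)$, such that:
\begin{enumerate}
\item For each $i\in L$ and all sufficiently large $m$, every point of $\Theta_m$ belongs to a pair of type $i$.
\item If $n<m$ and $s,s'\in\Theta_{\leq n}$ have type $i$, then the images of $(s,s')$ under homomorphisms $\Theta_{\leq n}\to\Theta_m$ generate $\equiv_i$ on $\Theta_m$.
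\end{enumerate}
\end{cor}

\begin{proof}
List $L$ as $i_0=1,i_1,i_2,\dots$, allowing repetitions. Let $J_m$ be the table with two points of type $i_m$, or with one point if $i_m=1$. Let $\Theta_0$ have one point, and let
\[
\Theta_{m+1}=(\Theta_{\leq m}\times J_0\times\dots\times J_m)^*.
\]
A table satisfying Proposition \ref{star} can be found by search. Part (1) follows from Proposition \ref{star}(1). Part (2) follows from Proposition \ref{star}(2), after embedding $\Theta_{\leq n}$ in the larger product by fixing the remaining coordinates.
\end{proof}

Some deep input is to be expected here. For finite $L$, Corollary \ref{sequence} implies that the dual of $L$ embeds in a finite partition lattice, which is the theorem of Pudl\'ak and T\r{u}ma \cite{PT}. Using a single table in place of the sequence would represent the dual of $L$ as the congruence lattice of a finite algebra, and according to the recent preprint \cite{OAI} this is not always possible. We use neither of these results.

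\section{Building the Interval}\label{intervals}

We prove the following relativized statement. Theorem \ref{main} follows, since for finite $L$ we may take $Z=\emptyset$.

\begin{thm}\label{relative}
Let $Z$ compute a presentation of $(L,\wedge,\vee)$. Then there are a real $X$ and a density-1 set $A$ such that the interval of the generic degrees from $A\oplus\R(Z)$ to $\R(Z\oplus X)$ is isomorphic to $L$.
\end{thm}

The proof has three parts. First we build a class $T$ of reals that is $\Pi^0_1$ relative to $Z''$. Next we choose $X\in T$, and use Lemma \ref{bottom} to make $A$ eliminate every real outside $T$. The columns of $X$ then give a copy of $L$ above $A\oplus\R(Z)$. Finally we show that the interval contains nothing else.

The class $T$ is built so that every functional behaves in a homogeneous way on it. Whether two reals give outputs that disagree on a set that is not density-0 is a $\Sigma^0_3$ question, so $Z''$ cannot decide it, but can recognize a positive answer. When it does, we shrink $T$ to take advantage of that answer. This is the method of the maximal set construction, as used for $\Pi^0_1$ classes by Martin and Pour-El \cite{MP} and by Groszek and Slaman \cite{GS}.

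We first fix some terminology. Take the tables $\Theta_n$ and the list $i_0=1,i_1,\dots$ from Corollary \ref{sequence} and its proof, and let $\Omega=\prod_n\Theta_n$. For a sequence $v$, write $v[n]=(v(0),\dots,v(n))$. For $v,v'\in\Omega$, the types $\tp(v[n],v'[n])$ are nonincreasing, so they are eventually constant. Their final value is the type of $(v,v')$, and $\equiv_i$ is defined on $\Omega$ accordingly.

Fix a $Z$-recursive function $\col\colon\N\to L$ that takes each value infinitely often. \emph{Column $j$} of a real or a string $Y$, written $Y_j$, is the sequence of its bits at the positions $p$ with $\col(p)=j$. An \emph{$i$-pair} is a pair of strings of the same length that agree in column $j$ for every $j\leq i$.

\begin{defn}
A \emph{frame of level $n$} is a map $w$ from $\Theta_{\leq n}$ to strings of some fixed length such that $w(s)_j$ depends only on the $\equiv_j$-class of $s$, for every $j\in L$. A frame $w'$ of level at least $n$ \emph{extends} $w$ if $w(r[n])\preceq w'(r)$ for all $r$.
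\end{defn}

Thus a frame sends $i$-equivalent tuples to an $i$-pair. The composition of a frame with a homomorphism $\Theta_{\leq m}\to\Theta_{\leq n}$ is a frame of level $m$.

\begin{obs}\label{extend}
Let $w$ be a frame of level $n$, and let $s,s'\in\Theta_{\leq n}$ have type $i$. If $(\tau,\tau')$ is an $i$-pair extending $(w(s),w(s'))$, then some extension of $w$ of level $n$ sends $s$ to $\tau$ and $s'$ to $\tau'$.
\end{obs}

\begin{proof}
At a new position $p$, give $r$ the bit $\tau'(p)$ if $r\equiv_{\col(p)}s'$, and the bit $\tau(p)$ otherwise. If $s\equiv_{\col(p)}s'$, then $\col(p)\leq i$, and so $\tau(p)=\tau'(p)$.
\end{proof}

Let $\Psi_0,\Psi_1,\dots$ list the $\{0,1\}$-valued Turing functionals, with $Z$ built in as an additional oracle. A \emph{test} $V$ will be an array of uniformly $Z$-r.e.\ sets $V_{N,a}$ of pairs of strings of equal length, each closed under extension. We use two kinds of tests. Put $\epsilon_n=2^{-n}/|\Theta_{\leq n+1}|$.
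\begin{itemize}
\item $(\sigma,\sigma')\in\Ag^{e,n}_{N,a}$ if either $a\leq N$ or
\[
\rho_a\{c\mid\Psi_e^\sigma(c)\conv=\Psi_e^{\sigma'}(c)\conv\}>1-\epsilon_n.
\]
\item $(\sigma,\sigma')\in\Dis^e_{N,a}$ if there is a $b>a$ with
\[
\rho_b\{c\mid\Psi_e^\sigma(c)\conv\neq\Psi_e^{\sigma'}(c)\conv\}>2^{-N}.
\]
\end{itemize}
Let $\mathcal V_n$ be the finite set of tests $\Ag^{e,m}$ and $\Dis^e$ with $e,m\leq n$.

A pair of reals \emph{passes} $(V,N)$ if, for every $a$, some pair of its initial segments lies in $V_{N,a}$. It \emph{passes} $V$ if it passes $(V,N)$ for some $N$. Thus a pair passes $\Dis^e$ exactly when its two outputs under $\Psi_e$ conflict on a set that is not density-0. It passes $\Ag^{e,n}$ for all large $n$ exactly when the two outputs converge and agree on a density-1 set.

An $i$-pair \emph{$i$-kills} $(V,N)$ if, for some $a$, no $i$-pair extending it lies in $V_{N,a}$. It \emph{$i$-forces} $(V,N)$ if no $i$-pair extending it $i$-kills $(V,N)$. Both relations are decidable by $Z''$, and both are inherited by extensions that are $i$-pairs.

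\medskip
\noindent\textbf{The construction.} A \emph{task of level $n$} is a triple $(V,s,s')$ with $V\in\mathcal V_n$ and $s,s'\in\Theta_{\leq n}$. Initially no task is marked. Stage $t$ begins with a frame $w_t$, of some level $n_t$. The frame $w_0$ has level $0$, and its value is the empty string. Each stage has three steps.

\emph{Step 1.} Consider a task $(V,s,s')$ of level $n\leq n_t$, and let $i=\tp(s,s')$. It \emph{requires attention} if it is unmarked, and there are $N\leq t$ and a homomorphism $h\colon\Theta_{\leq n}\to\Theta_{\leq n_t}$ such that $h(r)[n]=r$ for all $r$ and
\[
\bigl(w_t(h(s)),\,w_t(h(s'))\bigr)\ \text{ $i$-forces }(V,N).
\]
If some task requires attention, choose one of least level $n$, and let it \emph{act}: replace $w_t$ by $w_t\circ h$, mark the task, and unmark all tasks of level greater than $n$.

\emph{Step 2.} Let $m_t$ be the level of the current frame. Extend it by at least one bit to a frame $u_t$ of the same level, so that the following hold for all $s,s'\in\Theta_{\leq m_t}$, where $i=\tp(s,s')$.
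\begin{enumerate}
\item[(i)] If $j\in\{i_0,\dots,i_t\}$ and $j\nleq i$, then $u_t(s)_j\neq u_t(s')_j$.
\item[(ii)] For all $V\in\mathcal V_t$ and $N\leq t$, the pair $(u_t(s),u_t(s'))$ either $i$-kills $(V,N)$, or else $i$-forces $(V,N)$ and lies in $V_{N,a}$ for all $a\leq t$.
\end{enumerate}
Each of these finitely many conditions can be met by Observation \ref{extend}, and remains true under further extension.

\emph{Step 3.} Let $w_{t+1}$ be the frame of level $m_t+1$ given by $w_{t+1}(r)=u_t(r[m_t])$.

\medskip
The construction is recursive in $Z''$. We claim that for each $n$ there is a last stage $t_n$ with $m_{t_n}\leq n$, that $m_{t_n}=n$, and that $t_n>t_{n-1}$. Argue by induction, setting $t_{-1}=-1$. At stage $t_{n-1}+1$ the level is $n$. At any later stage, $m_t\leq n$ can hold only because a task of level $n$ acts. That task is never unmarked afterward, and there are finitely many such tasks. This proves the claim. Note that $t_n\geq n$.

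Let $f_n=u_{t_n}$. No task of level at most $n$ acts after stage $t_n$, so every later frame extends $f_n$. We may therefore define
\[
F(v)=\bigcup_nf_n(v[n])\quad\text{for }v\in\Omega,\qquad T=F(\Omega).
\]
By (i) and the definition of a frame, each $f_n$ is injective, and
\begin{equation}\label{columns}
F(v)_j=F(v')_j\iff v\equiv_jv'.
\end{equation}
Each value of $u_{t+1}$ extends a value of $u_t$, and $T$ consists of the reals that extend a value of $u_t$ for every $t$. By compactness, the set $S$ of strings with no extension in $T$ is r.e.\ in $Z''$. The sequence $(f_n)$ is recursive in $Z'''$.

From now on, we say that $(v,v')$ passes a test when $(F(v),F(v'))$ does. If $s,s'\in\Theta_{\leq n}$, we say that $(v,v')$ is \emph{induced} by $(s,s')$ if $v\succ s$, $v'\succ s'$, and for each $m>n$ the pair $(v(m),v'(m))$ is the image of $(s,s')$ under a homomorphism $\Theta_{\leq n}\to\Theta_m$. An induced pair has the same type as $(s,s')$. Appending the same tail to $s$ and to $s'$ always gives an induced pair.

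\begin{lem}\label{thin}
Let $V$ be one of our tests, and let $s,s'\in\Theta_{\leq n}$ have type $i$.
\begin{enumerate}
\item[(a)] If $(v,v')$ has type $i$ and passes $(V,N)$, then $(f_m(v[m]),f_m(v'[m]))$ $i$-forces $(V,N)$ for all sufficiently large $m$.
\item[(b)] Suppose that $(f_n(s),f_n(s'))$ $i$-forces $(V,N)$, and that $v\succ s$, $v'\succ s'$, and $v\equiv_iv'$. Then $(f_m(v[m]),f_m(v'[m]))\in V_{N,a}$ whenever $m\geq n$, $V\in\mathcal V_{t_m}$, and $N,a\leq t_m$. In particular, $(v,v')$ passes $(V,N)$.
\item[(c)] If $V\in\mathcal V_n$ and some pair induced by $(s,s')$ passes $V$, then $(f_n(s),f_n(s'))$ $i$-forces $(V,N)$ for some $N\leq t_n$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), for large $m$ the pair $(v[m],v'[m])$ has type $i$, and $(V,N)$ is considered in Step 2 of stage $t_m$. The resulting pair of strings cannot $i$-kill $(V,N)$, since $(v,v')$ passes. So (ii) gives the conclusion.

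In (b), the pair $(v[m],v'[m])$ has type exactly $i$. Its image under $f_m$ is an $i$-pair extending one that $i$-forces $(V,N)$, so it does not $i$-kill $(V,N)$. Again (ii) gives the conclusion.

For (c), let $(v,v')$ be induced by $(s,s')$, through homomorphisms $h_m$ for $m>n$, and let it pass $(V,N')$. By (a), choose $m>n$ with $t_m\geq N'$ such that $(f_m(v[m]),f_m(v'[m]))$ $i$-forces $(V,N')$. At stage $t_m+1$, the homomorphism
\[
r\longmapsto(r,h_{n+1}(r),\dots,h_{m+1}(r))
\]
shows that the task $(V,s,s')$ requires attention unless it is marked. No task of level at most $n$ can require attention after stage $t_n$, so the task is marked.

Consider the stage $t\leq t_n$ at which it last acted. Step 1 of that stage produced a frame $w$ of level $n$ such that $(w(s),w(s'))$ $i$-forces $(V,N)$ for some $N\leq t$. The task was not unmarked afterward, so no task of smaller level acted between stages $t$ and $t_n$. Hence $f_n$ extends $w$, and (c) follows.
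\end{proof}

We turn to the second part of the proof. Let $\mathcal D_e$ be the set of $v\in\Omega$ such that $\Psi_e^{F(v)}$ has density-1 domain.

\begin{lem}\label{generic}
There is an $x\in\Omega$ with the following properties.
\begin{enumerate}
\item[(G1)] For every $e$, if $x\in\mathcal D_e$, then $\mathcal D_e$ contains all extensions of some initial segment of $x$.
\item[(G2)] If $j\nleq i$, then $F(x)_j\nleq_TZ'''\oplus F(x)_i$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that each property holds on a comeager subset of $\Omega$.

The pair $(v,v)$ is induced by $(v[n],v[n])$. So for $n\geq e$, Lemma \ref{thin}(b) and (c) show that whether $(v,v)$ passes $\Ag^{e,n}$ depends only on $v[n]$. Hence $\mathcal D_e$ is an intersection of clopen sets. It is therefore closed, and its boundary is nowhere dense. This gives (G1).

For (G2), fix $j\nleq i$ and a Turing functional $\Phi$. Let $\mathcal B$ be the set of $v$ such that $\Phi$ computes $F(v)_j$ from $Z'''\oplus F(v)_i$. Given a finite sequence, extend it to some $s\in\Theta_{\leq m-1}$ with $m$ large, and choose $\alpha,\beta\in\Theta_m$ of type $i$. By (i), the strings $f_m(s\alpha)_j$ and $f_m(s\beta)_j$ differ at some position $p$.

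Suppose that an element of $\mathcal B$ extends $s\alpha$. Then there is a finite sequence $r$ such that, for every $v\succ s\alpha r$, the functional $\Phi$ outputs $f_m(s\alpha)_j(p)$ on input $p$, using only the part of $F(v)_i$ determined by $s\alpha r$. Since $s\beta r\equiv_is\alpha r$, it gives the same output for every $v\succ s\beta r$, and there the output is wrong. So $\mathcal B$ misses all extensions of $s\alpha$ or all extensions of some $s\beta r$. Thus $\mathcal B$ is nowhere dense.
\end{proof}

Fix such an $x$, and let $X=F(x)$. Let $A$ be given by Lemma \ref{bottom} for $X$, $Z$, and $S$, and put
\[
B_i=A\oplus\R(Z\oplus X_i)\qquad(i\in L).
\]

The remaining reductions are carried out by \emph{elimination}. A generic description of $A\oplus\R(Z)$ uniformly yields $Z$ and an enumeration of a set $W\supseteq S$ containing no initial segment of $X$. We may enumerate into $W$ any further strings that we can recognize as not being initial segments of $X$. Call a real a \emph{survivor} if it has no initial segment in $W$. Then $X$ is a survivor, and all survivors lie in $T$.

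Given a functional $\Psi$, output the value $b$ on input $c$ as soon as there is a length such that every string $\sigma$ of that length either has an initial segment in $W$ or satisfies $\Psi^\sigma(c)=b$. Every output is a value of $\Psi^X$. By compactness, there is an output on $c$ whenever $\Psi$ converges on $c$ to the same value for all survivors. The procedure uses only positive information, so it is given by a single enumeration operator.

\begin{lem}\label{order}
If $j\leq i$ then $B_j\leq_gB_i$, and if $j\nleq i$ then $B_j\nleq_{ng}B_i$. Moreover, $B_0\equiv_gA\oplus\R(Z)$ and $B_1\equiv_g\R(Z\oplus X)$.
\end{lem}

\begin{proof}
Given a generic description of $B_i$, we also eliminate the strings whose column $i$ disagrees with $X_i$. By \eqref{columns}, every survivor is $F(v)$ for some $v\equiv_ix$. For $j\leq i$, all survivors then have the same column $j$, so we can compute $X_j$. When $i=1$ the only survivor is $X$, so we can compute $X$. Conversely, $Z\oplus X$ computes $B_1$. Also, all members of $T$ have the same column $0$, so any generic description of $A\oplus\R(Z)$ yields $X_0$.

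By Lemma \ref{bottom}(2), $B_i$ has a generic description with graph recursive in $Z'''\oplus X_i$. So $B_j\leq_{ng}B_i$ implies $X_j\leq_TZ'''\oplus X_i$, and then $j\leq i$ by (G2).
\end{proof}

The last part of the proof shows that there are no other degrees in the interval.

\begin{prop}\label{canonical}
If $Z\oplus X$ generically computes $C$, then there is an $i\in L$ such that $C\oplus B_0\equiv_gB_i$.
\end{prop}

\begin{proof}
Choose $e$ so that $\Psi_e^X$ is a generic description of $C$, and write $\psi_v=\Psi_e^{F(v)}$. By (G1), fix $s_0\prec x$ such that $\psi_v$ has density-1 domain for all $v\succ s_0$. All elements of $\Omega$ in this proof extend $s_0$.

Write $v\approx v'$ if $\psi_v$ and $\psi_{v'}$ converge and agree on a density-1 set. This is an equivalence relation, and $v\not\approx v'$ if and only if $(v,v')$ passes $\Dis^e$.

\medskip
\noindent\emph{Claim 1. Suppose that $y\approx x$ and $\tp(x,y)=i$. Then there is an $n$ such that $s=x[n]$ and $s'=y[n]$ extend $s_0$, have type $i$, and satisfy the following: if $v\succ s$, $v'\succ s'$, and $v\equiv_iv'$, then $v\approx v'$.}

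\medskip
Choose $n\geq e$ so large that $s$ and $s'$ extend $s_0$ and have type $i$. If some pair induced by $(s,s')$ passed $\Dis^e$, then so would $(x,y)$, by Lemma \ref{thin}(c) and (b). Hence $v\approx v'$ for every induced pair $(v,v')$. In particular $sr\approx s'r$ for every infinite tail $r$.

Suppose that the tails $r$ and $r'$ differ only at the coordinate $m>n$, and that their entries there form a homomorphic image of $(s,s')$. Then $(sr,s'r')$ is induced, so $sr\approx s'r'\approx sr'$. By Corollary \ref{sequence}(2) and transitivity, $sr\approx sr'$ whenever $r$ and $r'$ differ only at one coordinate and are $i$-equivalent there. Repeating this, we obtain the claim for pairs $(v,v')$ that differ at only finitely many coordinates.

Now let $(v,v')$ be any pair as in the claim, and suppose that it passes $\Dis^e$. It has type exactly $i$. By Lemma \ref{thin}(a) and (b), for large $m$ the pair obtained by appending a common tail to $v[m]$ and $v'[m]$ also passes $\Dis^e$. This contradicts the previous paragraph, and proves Claim 1.

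Note that Claim 1 also shows that any two $i$-equivalent extensions $sr$ and $sr'$ of $s$ satisfy $sr\approx s'r\approx sr'$.

\medskip
\noindent\emph{Claim 2. The set $\mathcal H=\{\tp(x,y)\mid y\approx x\}$ has a least element.}

\medskip
The set $\mathcal H$ contains $1$, and $L$ has no infinite descending chain. So it suffices to show that $\mathcal H$ is closed under meets. Let $i,j\in\mathcal H$. Using Corollary \ref{sequence}(1), change $x$ at one large coordinate to obtain $y_1$ with $\tp(x,y_1)=i$. Then change $y_1$ at another large coordinate to obtain $y_2$ with $\tp(y_1,y_2)=j$. By the note after Claim 1, $x\approx y_1\approx y_2$. Since $\tp(x,y_2)=i\wedge j$, Claim 2 follows.

\medskip
Let $i$ be the least element of $\mathcal H$. Choose $y\approx x$ with $\tp(x,y)=i$, and take $s$ and $s'$ from Claim 1. Let
\[
\mathcal F=\{v\mid v\succ s\text{ and }v\equiv_ix\}.
\]

\noindent\emph{Claim 3. The set $G$ of all $c$ such that $\psi_v(c)\conv=\psi_x(c)\conv$ for every $v\in\mathcal F$ is density-1.}

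\medskip
Fix $n\geq\max(e,|s|)$ and $a$ with $t_n<a\leq t_{n+1}$. Let $v\in\mathcal F$. The pair $(v[n],y[n])$ has type $i$. Appending a common tail to it gives an induced pair, which passes $\Ag^{e,n}$ by Claim 1. By Lemma \ref{thin}(c), the pair $(f_n(v[n]),f_n(y[n]))$ $i$-forces $(\Ag^{e,n},N)$ for some $N\leq t_n$.

Apply Lemma \ref{thin}(b) with $m=n+1$. Since $a>N$, the two strings
\[
f_{n+1}(v[n+1])\quad\text{and}\quad f_{n+1}(y[n+1])
\]
already make $\Psi_e$ converge and agree on more than a fraction $1-\epsilon_n$ of $P_a$. As $v$ ranges over $\mathcal F$, there are at most $|\Theta_{\leq n+1}|$ possibilities for the first string. So on at least a fraction
\[
1-|\Theta_{\leq n+1}|\,\epsilon_n=1-2^{-n}
\]
of $P_a$, all of the $\psi_v$ with $v\in\mathcal F$ converge and agree with $\psi_y$. Since $x\in\mathcal F$, we get $\rho_a(G)\geq1-2^{-n}$. This proves Claim 3.

\medskip
We can now give the two reductions. Given a generic description of $B_i$, we also eliminate the strings incompatible with the initial segment of $X$ determined by $s$, and the strings whose column $i$ disagrees with $X_i$. Every survivor then lies in $F(\mathcal F)$. Applied to $\Psi_e$, the elimination procedure outputs only values of $\psi_x$, and it gives an output on every $c\in G$. By Claim 3 this is a generic description of $C$. Hence $C\oplus B_0\leq_gB_i$.

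Conversely, suppose that we are given a generic description of $B_0$ and a generic description $d$ of $C$. We also eliminate the strings incompatible with the initial segment of $X$ determined by $s_0$, and the strings $\sigma$ such that $\Psi_e^\sigma(c)\conv\neq d(c)\conv$ for some $c$. No initial segment of $X$ is eliminated, since $\psi_x$ and $d$ both agree with $C$.

Let $F(v)$ be a survivor. Then $v\succ s_0$, and $\psi_v$ agrees with $\psi_x$ on the intersection of the domains of $\psi_v$, $\psi_x$, and $d$. This intersection is density-1, so $v\approx x$. By the choice of $i$, we have $v\equiv_ix$. Thus all survivors have column $i$ equal to $X_i$, and we can compute $X_i$. Hence $B_i\leq_gC\oplus B_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
By Lemma \ref{order}, under either reducibility the map $i\mapsto B_i$ is an order embedding of $L$ into the stated interval. Suppose that $C$ lies in that interval. Then $Z\oplus X$ generically computes $C$, and $C$ is equivalent to $C\oplus B_0$. By Proposition \ref{canonical}, $C$ is equivalent to some $B_i$.
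\end{proof}

\section{The Structure of the Generic Degrees}\label{consequences}

The two-element lattice gives the first consequence.

\begin{cor}
The generic degrees are not dense. There is a Turing degree that is a minimal cover of the degree of a density-1 set.
\end{cor}

The proof also shows what has become of the density-1 sets of \cite{I1}.

\begin{obs}
Let $L$ be finite with more than one element, and let $Z=\emptyset$. Then $A$ has the greatest degree among the density-1 sets that $X$ generically computes, and this degree is nonzero.
\end{obs}

\begin{proof}
If $C$ is density-1, then in Proposition \ref{canonical} we may choose $\Psi_e$ to output only $1$'s. Then any two extensions of $s_0$ are related by $\approx$, so $i=0$ and $C\leq_gA$. The real $X$ is not recursive, by (G2). So by \cite{I1} it computes a density-1 set that is not generically computable.
\end{proof}

The top degrees that we have constructed look quite special. Nevertheless, all sufficiently large Turing degrees behave in the same way.

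\begin{cor}
For each $L$ as in Theorem \ref{main}, there is a cone of Turing degrees each of which is the top of an interval of the generic degrees isomorphic to $L$. A single cone works for all finite lattices. In particular, every sufficiently large Turing degree is a minimal cover in the generic degrees.
\end{cor}

\begin{proof}
Fix a real $Z_0$ computing a presentation of $L$. Let $\mathcal Y$ be the set of reals $Y$ such that $Y\equiv_TZ\oplus F(x)$ for some $Z$ of the form $Z_0\oplus Z_1$ and some $x$ satisfying (G1) and (G2), where $F$ is constructed from $Z$. Each member of $\mathcal Y$ gives the top of an interval isomorphic to $L$. The set $\mathcal Y$ is closed under Turing equivalence, and it is cofinal in the Turing degrees.

It is also Borel. Indeed, $Z\leq_TY$ and $x\leq_TY'''$, so the quantifiers over $Z$ and $x$ can be replaced by quantifiers over indices. Conditions (G1) and (G2) are arithmetical in $Z\oplus x$. For (G1), note that $\mathcal D_e$ is closed, so it contains all extensions of a sequence as soon as it contains the $Z$-recursive ones.

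By Martin's theorems \cite{M1,M2}, every cofinal Borel set of Turing degrees contains a cone. Finally, there are only countably many finite lattices, and the intersection of countably many cones contains a cone.
\end{proof}

As in \cite{LSS}, control over intervals gives undecidability at a low level.

\begin{cor}
The $\forall\exists\forall$-theory of the generic degrees, in the language of partial orders, is undecidable.
\end{cor}

\begin{proof}
Nies \cite{N} proved that the $\forall\exists\forall$-theory of the finite distributive lattices, in the language of partial orders, is hereditarily undecidable. That is, no recursive subset of this theory contains all of the logically valid $\forall\exists\forall$ sentences.

Let $\Gamma$ be the set of $\forall\exists\forall$ sentences true in every nonempty interval of the generic degrees. It contains the valid ones. By Theorem \ref{main}, its members are true in every finite distributive lattice. So $\Gamma$ is not recursive. But membership of $\varphi$ in $\Gamma$ is expressed by the $\forall\exists\forall$ sentence saying that, for all $\mathbf a\leq\mathbf b$, the relativization of $\varphi$ to $[\mathbf a,\mathbf b]$ holds.
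\end{proof}

Theorem \ref{main} does not classify the countable intervals. We used the absence of infinite descending chains twice: to ensure that the type of a pair in $\Omega$ is reached after finitely many coordinates, and to find the least element in Claim 2. We do not know whether every countable upper semilattice with least and greatest elements is an interval of the generic degrees. It would also be interesting to know exactly which Turing degrees are minimal covers in the generic degrees, and whether the $\forall\exists$-theory of the generic degrees is decidable.

\end{document}
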